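\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{exmp}{Example}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\CE}{\textsf{CE}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Regf}{\mathrm{Reg}^{\mathrm{fluid}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

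\title{\textsf{\textbf{Beyond the Extra Logarithm: Sharp Regret of the Certainty Equivalent Heuristic for Online Linear Programming}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Wang (2025) analyzed the Certainty Equivalent (\CE) heuristic for online linear programming without non-degeneracy conditions. For two classes of request distributions with a mass-accumulation parameter $\beta$, they proved regret $O((\log T)^2)$ if $\beta=0$ and $O(T^\gamma(\log T)^{1-\gamma})$ if $\beta>0$, where $\gamma=\beta/(2+2\beta)$. We improve these bounds to the optimal $O(\log T)$ and $O(T^\gamma)$, against the stronger fluid benchmark. For the first class, the dependence on the number $m$ of resources is optimal as well: $m\log T$ and $m^{1-\gamma}T^\gamma$.

These rates come from one bound that holds for every request distribution with bounded prices, in terms of an explicit modulus $\Psi$ of the distribution. The same modulus bounds the regret of every policy from below. Whenever $\Psi$ has growth exponent less than $1/2$, \CE\ attains the optimal worst-inventory regret exponent for that particular distribution. It is optimal up to a constant factor when $\Psi$ is bounded or grows like a power. Finally, we show that dual uniqueness always suffices for $o(\sqrt T)$ regret. When all optimal prices are positive it is essentially necessary, and we find the exact coefficient of $\sqrt T$. In general it is not necessary.

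\medskip
\noindent\textit{Key Words}: Certainty Equivalent Heuristic, Regret Analysis, Degeneracy, Dual Uniqueness, Online Linear Programming, Network Revenue Management
\end{abstract}

\section{Introduction}\label{sec:intro}
An airline selling seats, an advertiser spending a budget and an employer filling positions face the same problem. Requests arrive one at a time, and each must be accepted or refused at once, using resources that will not be replenished. Online linear programming (OLP) is the common model for such problems \citep{VB21,LY22,Bray25}. Its simplest adaptive policy is the Certainty Equivalent (\CE) heuristic, which solves the fluid relaxation of the remaining problem in every period and acts on the solution.

Most logarithmic regret bounds for \CE\ assume that the fluid problem is non-degenerate. \citet{CW25} removed this hypothesis for two classes of distributions. In both, the conditional reward distribution gives mass at least $c_\beta\ell^{1+\beta}$ to every interval of length $\ell$ in its support. Their bounds are uniform in the inventory, but exceed the known lower bounds by logarithmic factors. Those lower bounds, in turn, come from special multisecretary instances, and say little about any other distribution. Chen and Wang also proposed that uniqueness of the fluid dual solution is what separates good from poor behavior of \CE. Two questions remain.
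\begin{enumerate}[label=\textit{(\roman*)}]
\item \textit{What is the exact order of the regret of \CE, and for which distributions is it optimal?}
\item \textit{Does dual uniqueness decide whether \CE\ has $o(\sqrt T)$ regret?}
\end{enumerate}

\paragraph{Algorithmic contribution.}
We bound the regret of the unmodified heuristic for every distribution with bounded prices, every inventory and every horizon (Theorem~\ref{thm:upper}). The bound uses a modulus $\Psi$ that compares the noise of the dual objective with its curvature. For the classes of \citet{CW25}, it removes the extra logarithms, dispenses with their upper H\"older condition, and holds against the fluid benchmark (Theorem~\ref{thm:classes}). For their first class it also gives the optimal dependence on $m$ (Proposition~\ref{prop:dimension}). Table~\ref{tab:comparison} compares the bounds.

We then prove a lower bound for all policies in terms of the same modulus (Theorem~\ref{thm:lower}). Hence \CE\ is optimal one distribution at a time, and not only over a class. If $\Psi$ has growth exponent below $1/2$, no policy has a smaller worst-inventory regret exponent. If moreover $\Psi$ is bounded or grows like a power, no policy gains more than a constant factor (Theorem~\ref{thm:optimal}). The statement fails at exponent $1/2$, which is the largest possible.

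\begin{table}[ht]
\centering\small
\caption{Regret bounds for \CE\ with several resources; $\gamma=\beta/(2+2\beta)$. The first two rows allow the distribution to be unknown.}\label{tab:comparison}
\begin{tabular}{llcc}
\toprule
 & Conditions & $\beta=0$ & $\beta>0$\\
\midrule
\citet{LY22} & non-degeneracy, quadratic growth & $\log T\log\log T$ & --\\
\citet{Bray25} & non-degeneracy, quadratic growth & $\log T$ & --\\
\citet{BBP24} & non-degeneracy, quadratic growth & $\log T$ & --\\
\citet{JMZ25} & uniform quadratic growth & $\log T$ & --\\
\citet{CW25} & two distribution classes & $(\log T)^2$ & $T^\gamma(\log T)^{1-\gamma}$\\
This work & the same classes, enlarged & $\log T$ & $T^\gamma$\\
This work & bounded prices only & \multicolumn{2}{c}{$\sum_{n\le T}(1+\Psi(n))/n$}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Insights on dual uniqueness.}
The answer to question \textit{(ii)} depends on the benchmark. For fluid regret it is yes, once prices that no sample can tell apart are identified. For hindsight regret, uniqueness is always sufficient. If all optimal prices are positive, it is also necessary in the same sense: to order $\sqrt T$, the regret equals $\pi/2-1$ times the gap between the two benchmarks (Theorem~\ref{thm:unique}). In general necessity fails. We give a two-resource instance with a segment of optimal prices and $O(\log T)$ hindsight regret (Proposition~\ref{prop:counter}).

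\paragraph{Analytical methodology.}
We follow the entire dual objective along the trajectory of \CE, rather than its minimizer or the set of binding constraints. Its increments split into an i.i.d.\ part, which does not depend on the policy, and a centered nonnegative remainder. A slowly varying time weight creates a drift that pays for the fluctuations of the remainder. We control each level set of the remainder on a net whose mesh is proportional to the level. The entropy is then integrable over the levels, and no logarithm is lost.

\subsection{Related Literature}
\paragraph{Analysis of \CE.}
\citet{JK12} proved bounded regret for non-degenerate discrete instances. \citet{BW20} showed that degeneracy can raise the regret to order $\sqrt T$. Table~\ref{tab:comparison} lists the main continuous results. For a single resource, sharp rates were known in several models: see \citet{Lueker98} and \citet{AX20} for knapsack problems, and \citet{Bray25} and \citet{BKK25} for the multisecretary problem. \citet{Gao25} study first-order methods under a H\"older error bound on the dual.

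\paragraph{Uniform loss in OLP.}
Modified policies can handle non-unique dual solutions. They attain bounded regret on discrete instances \citep{AG19,BW20,VB21}, and $O((\log T)^2)$ regret with finitely many consumption vectors and reward densities bounded below on intervals \citep{BKK25,JMZ25}. The latter rate is tight \citep{Zhang26b}. \citet{Zhang26a} allows random sizes along finitely many consumption directions, and finds the optimal rates for such classes up to logarithmic factors, using a simulation-based policy. These results include instances on which \CE\ has regret of order $\sqrt T$, and we do not improve them there.

\paragraph{Tools.}
The martingale in the normalized inventory is familiar from \citet{JK12} and \citet{BBP24}. The split of the dual objective into a linear part and a nonnegative remainder appears in \citet{LY22} and \citet{CW25}. \citet{CLY23} used multiplicative concentration of such a remainder in stochastic convex optimization. Our modulus combines the Bernstein condition \citep{BM06} with a two-point modulus in the spirit of \citet{DL91}, and Lemma~\ref{lem:offset} bounds an offset process like those of \citet{LRS15}. The Jensen gap of the hindsight price, which drives our general lower bound, appears for the multisecretary problem in \citet{Bray25} and \citet{Zhang26b}. The link between multiple minimizers and a sampling bias of order $\sqrt T$ is classical \citep{Shapiro91}.

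\subsection{Organization}
Section~\ref{sec:setup} defines the model and the modulus. Section~\ref{sec:results} states the regret bounds, and Section~\ref{sec:unique} treats dual uniqueness. Section~\ref{sec:proof} proves the general upper bound, and Section~\ref{sec:conclusion} concludes. The remaining proofs are in the appendices.

\section{Problem Formulation}\label{sec:setup}
\subsection{Model}
There are $m$ resources with initial inventory $b\in\RR^m_{\ge0}$, and $T$ periods. We label a period by the number of periods remaining, so time runs through $k=T,T-1,\dots,1$. Requests $z_k=(a_k,r_k)$ are i.i.d.\ from a known distribution $F$ with compact support $\cS\subset\RR^m_{\ge0}\times\RR_{\ge0}$. After seeing $z_k$, a policy chooses $X_k\in\{0,1\}$, possibly at random, without knowledge of later requests. It earns $r_kX_k$. The inventory evolves by $b_T=b$ and $b_{k-1}=b_k-a_kX_k$, and must stay nonnegative. Put $d=b/T$ and $d_k=b_k/k$, and define
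\[
h(\lambda,z)=(r-a^\top\lambda)^+,\qquad g(\lambda)=\E h(\lambda,z),\qquad f_d(\lambda)=d^\top\lambda+g(\lambda).
\]

\textbf{The hindsight relaxation} has value
\[
H=\max\Big\{\sum_kr_kx_k:\ \sum_ka_kx_k\le b,\ x\in[0,1]^T\Big\}=\min_{\lambda\ge0}\Big\{b^\top\lambda+\sum_kh(\lambda,z_k)\Big\}.
\]

\textbf{The fluid relaxation} has value
\[
V(d)=\max\big\{\E[r\,x(z)]:\ \E[a\,x(z)]\le d,\ x(\cdot)\in[0,1]\big\}=\min_{\lambda\ge0}f_d(\lambda).
\]
Both duality statements are standard \citep{LY22,BBP24}. Let $\Delta_d=f_d-V(d)\ge0$. The hindsight regret and the fluid regret of a policy $\pi$ are
\[
\Reg_{b,T}(\pi)=\E H-\E\sum_kr_kX_k,\qquad \Regf_{b,T}(\pi)=TV(d)-\E\sum_kr_kX_k.
\]
They differ by $G_T(d)=TV(d)-\E H\ge0$. The letters $c,C$ denote positive absolute constants that may change from line to line. Constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ may depend on $F$, and on $d$ when $d$ is fixed.

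\subsection{The Certainty Equivalent Heuristic}
In period $k$, \CE\ takes an optimal solution $x_k(\cdot)$ of the fluid problem with right-hand side $d_k$. If $a_k\le b_k$, it accepts with probability $x_k(z_k)$; otherwise it rejects. Our results hold for every measurable choice among optimal solutions.

If rewards are conditionally atomless, as in \citet{CW25}, complementary slackness gives $x_k(z)=\II\{r\ge a^\top\lambda_k\}$ almost surely, for any minimizer $\lambda_k$ of $f_{d_k}$. This is their threshold rule. They divide the inventory by $k-1$ instead of $k$, which amounts to running our rule with horizon $T-1$ and then making one more decision. One period changes either benchmark by at most the largest reward. So all our upper bounds that are uniform in $b$ apply to their convention too.

\subsection{Assumptions}
The following assumption is in force throughout.

\begin{assumption}[Bounded prices]\label{as:bounded}
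There are $B>0$ and a compact convex set $\Lambda\subset\RR^m_{\ge0}$ such that:
\begin{enumerate}[label=(\roman*)]
\item $r\le B$ and $a^\top\lambda\le B$ for all $(a,r)\in\cS$ and $\lambda\in\Lambda$;
\item for every $\lambda\ge0$ there is $\lambda'\in\Lambda$ with $\lambda'\le\lambda$ and $h(\lambda',\cdot)=h(\lambda,\cdot)$ on $\cS$.
\end{enumerate}
\end{assumption}
By (ii), both dual problems have a minimizer in $\Lambda$.

\begin{exmp}[Positive consumption]\label{ex:dense}
Suppose $\cS\subset[\underline A,\bar A]^m\times[0,\bar r]$ with $\underline A>0$, as in \citet{CW25}. Take $\Lambda=\{\lambda\ge0:\sum_i\lambda_i\le\bar r/\underline A\}$ and $B=\bar r\bar A/\underline A$, which does not depend on $m$. For (ii), scale $\lambda$ down to $\Lambda$.
\end{exmp}

\begin{exmp}[Network revenue management]
Suppose $r\le\bar r$, each $a_i$ lies in $\{0\}\cup[\underline A,\bar A]$, and a request uses at most $L$ resources. Take $\Lambda=[0,\bar r/\underline A]^m$ and $B=L\bar r\bar A/\underline A$. For (ii), truncate each coordinate.
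\end{exmp}

The next two assumptions are used only where they are named. Say that a distribution is \emph{$\beta$-regular on an interval} if it is supported on that interval and gives mass at least $c_\beta\ell^{1+\beta}$ to every closed subinterval of length $\ell$. Here $\beta\ge0$ and $c_\beta>0$.

\begin{assumption}\label{as:first}
$F$ is as in Example~\ref{ex:dense}. Given $a$, the reward is $\beta$-regular on an interval $[0,u(a)]$ with $u(a)>0$.
\end{assumption}

\begin{assumption}\label{as:second}
$F$ is as in Example~\ref{ex:dense}. The law of $a$ has convex support and a density bounded away from zero on it. Given $a$, the reward is $\beta$-regular on $[l(a),u(a)]$, where $l,u$ are Lipschitz and $u-l\ge w_0>0$. Moreover, $l=0$ on a relative neighborhood of some point $a_o$ of the support of $a$.
\end{assumption}

These contain the classes in Assumptions 2.1 and 2.2 of \citet{CW25}. We have dropped their upper H\"older condition, so atoms are allowed. That condition implies a positive lower bound $w_0$ on the width.

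\paragraph{The modulus.}
For $\lambda,\lambda'\in\Lambda$ let
\[
\sigma^2(\lambda,\lambda')=\Var\big[h(\lambda,z)-h(\lambda',z)\big],\qquad J(\lambda,\lambda')=g(\lambda)+g(\lambda')-2g\Big(\frac{\lambda+\lambda'}2\Big).
\]
The first quantity is the noise in comparing two prices. The second is the curvature of the dual objective between them. For $\eps,s>0$ define
\begin{align*}
\kappa(\eps)&=\max_{\lambda,\lambda'\in\Lambda}\frac{\sigma^2(\lambda,\lambda')}{J(\lambda,\lambda')+\eps},&\Psi(s)&=\inf_{\eps>0}\{s\eps+\kappa(\eps)\},\\
\kappa_d(\eps)&=\max_{\lambda,\lambda'\in\Lambda}\frac{\sigma^2(\lambda,\lambda')}{\Delta_d(\lambda)+\Delta_d(\lambda')+\eps},&\Psi_d(s)&=\inf_{\eps>0}\{s\eps+\kappa_d(\eps)\}.
\end{align*}
The modulus $\Psi$ does not involve the inventory, and $\Psi_d$ is its local version. Both are nondecreasing. Since $J(\lambda,\lambda')\le\Delta_d(\lambda)+\Delta_d(\lambda')$ and $\sigma\le B$, we have $\kappa_d\le\kappa$ and $\Psi_d(s)\le\Psi(s)\le2B\sqrt s$. The \emph{exponent} of a nonnegative sequence $(y_T)$ is $\limsup_T\log(1+y_T)/\log T$. Let $\gamma_F\in[0,1/2]$ be the exponent of $\Psi(T)$.

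\section{Main Results}\label{sec:results}
\subsection{Achievable regret}

\begin{thm}[Regret of \CE\ for every distribution]\label{thm:upper}
For all $b\ge0$ and $T\ge1$,
\[
\Reg_{b,T}(\CE)\le\Regf_{b,T}(\CE)\le Cm\sum_{n=1}^T\frac{B+\Psi_d(n/m)}n .
\]
\end{thm}

\begin{thm}[Sharp rates]\label{thm:classes}
Let $\gamma=\beta/(2+2\beta)$. Under Assumption~\ref{as:first}, $\Psi(s)\le3B+17c_\beta^{-1/(1+\beta)}s^\gamma$, and for all $b$ and $T$,
\[
\Regf_{b,T}(\CE)\le\begin{cases}C(B+c_\beta^{-1})\,m\log(eT),&\beta=0,\\[2pt]
C\gamma^{-1}c_\beta^{-1/(1+\beta)}\,m^{1-\gamma}T^\gamma+CBm\log(eT),&\beta>0.\end{cases}
\]
Under Assumption~\ref{as:second}, $\Psi(s)=O(1+s^\gamma)$. Uniformly in $b$, the fluid regret is then $O(\log T)$ if $\beta=0$ and $O(T^\gamma)$ if $\beta>0$.
\end{thm}

\begin{rmk}
Fix $d$ and suppose only that $\Delta_d(\lambda)=\Omega(|\lambda-\lambda^*|^{2+\beta})$ near a minimizer $\lambda^*$. By convexity this extends to $\Lambda$, so $\sigma^2(\lambda,\lambda')=O\big((\Delta_d(\lambda)+\Delta_d(\lambda'))^{2/(2+\beta)}\big)$. The calculation in Appendix~\ref{app:classes} gives $\Psi_d(s)=O(s^\gamma)$. Hence the same rates in $T$ hold for $b=Td$, with no non-degeneracy or smoothness condition.
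\end{rmk}

\subsection{Fundamental regret lower bound}

\begin{thm}[Lower bound for every distribution]\label{thm:lower}
Let $T\ge2$.
\begin{enumerate}[label=(\roman*)]
\item There is $d\ge0$ with $G_T(d)\ge c\Psi(T)-CB$.
\item For every $b$, every policy $\pi$ and every $K\ge1$,
\[
\Reg_{b,T}(\pi)\ge\frac cK\,G_T(d)-\frac{Cm}{K^2}\Psi\Big(\frac{K^2T}m\Big)-CmB.
\]
\end{enumerate}
\end{thm}

If $\Psi$ grows like $s^\gamma$ with $\gamma<1/2$, the first term in (ii) dominates for a large constant $K$ at the inventory given by (i). To state the consequences, fix $F$ and put
\[
\cR^{\CE}_T=\sup_b\Reg_{b,T}(\CE),\qquad\cR^*_T=\sup_b\inf_\pi\Reg_{b,T}(\pi).
\]

\begin{thm}[Optimality of \CE]\label{thm:optimal}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Suppose $\Psi$ is bounded and, for some $i$, the ratio $r/a_i$ is not almost surely constant on $\{a_i>0\}$. Then $\cR^{\CE}_T$ and $\cR^*_T$ are both $\Theta(\log T)$.
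\item If $\Psi(T)=\Theta(T^\gamma)$ with $0<\gamma<1/2$, both are $\Theta(T^\gamma)$.
\item If $\gamma_F<1/2$, both have exponent $\gamma_F$. If also $\gamma_F>0$, then $\cR^{\CE}_T=O(\cR^*_T)$ along an infinite sequence of horizons.
\item For every $F$ and $T\ge2$, $\ \sup_b\Regf_{b,T}(\CE)\le Cm\log(eT)\big(B+\sup_b\inf_\pi\Regf_{b,T}(\pi)\big)$.
\end{enumerate}
\end{thm}

Part (i) covers every distribution that satisfies Assumption~\ref{as:first} or~\ref{as:second} with $\beta=0$. Part (iii) covers both classes for all $\beta$. The dependence on $m$ in Theorem~\ref{thm:classes} is also sharp.

\begin{prop}\label{prop:dimension}
Let $a=\one+\be_I$, where $\one$ is the all-ones vector and $\be_I$ is a uniformly random coordinate vector. Let $r$ be independent of $a$, with density $(1+\beta)|1-2r|^\beta$ on $[0,1]$, and let $d=\frac{m+1}{2m}\one$. Assumption~\ref{as:first} holds with $B=2$ and $c_\beta=1$. For $T\ge T_0(m,\beta)$, every policy has hindsight regret at least $cm\log T$ if $\beta=0$, and at least $c(\beta)m^{1-\gamma}T^\gamma$ if $\beta>0$. Here $\gamma=\beta/(2+2\beta)$, and $c(\beta)>0$ depends only on $\beta$.
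\end{prop}

Theorem~\ref{thm:classes} is proved in Appendix~\ref{app:classes}. The last three results are proved in Appendix~\ref{app:lower}.

\section{Does Dual Non-Uniqueness Cause \CE\ to Fail?}\label{sec:unique}
Fix $d$, let $b=Td$, and let $\Lambda^*$ be the set of minimizers of $f_d$ in $\Lambda$. Call the dual solution \emph{essentially unique} if $\sigma(\lambda,\lambda')=0$ for all $\lambda,\lambda'\in\Lambda^*$. This says that all these prices almost surely give the same hindsight dual objective. It holds, in particular, if the minimizer is unique.

\begin{thm}\label{thm:unique}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $\Regf_{Td,T}(\CE)=o(\sqrt T)$ if and only if the dual solution is essentially unique. In that case the hindsight regret is $o(\sqrt T)$ too.
\item Suppose that $d$ and all points of $\Lambda^*$ have strictly positive coordinates. Let $x^*$ be fluid optimal, let $Z$ be centered Gaussian with covariance $\Cov(a\,x^*(z))$, and put $W=\E\max_{\lambda\in\Lambda^*}\lambda^\top Z$. Then
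\[
\frac{G_T(d)}{\sqrt T}\to W,\qquad\frac{\Reg_{Td,T}(\CE)}{\sqrt T}\to\Big(\frac\pi2-1\Big)W.
\]
Moreover, $W=0$ if and only if the dual solution is essentially unique.
\end{enumerate}
\end{thm}

\begin{exmp}
Take $a\equiv1$, rewards uniform on $[0,1]\cup[2,3]$, and $d=1/2$. Then $\Lambda^*=[1,2]$, and the regret of \CE\ is asymptotic to $(\pi/2-1)\sqrt{T/(8\pi)}$. Here $\gamma_F=1/2$, whereas $\cR^*_T=O((\log T)^2)$ \citep{BKK25}. So Theorem~\ref{thm:optimal}(iii) does not extend to $\gamma_F=1/2$.
\end{exmp}

Without the positivity condition, non-uniqueness can be harmless.

\begin{prop}\label{prop:counter}
Let $m=2$ and $d=(1,1)$. With probability $1/2$, let $a=(1,1)$ and $r\sim\mathsf{Unif}[0,1]$. With probability $1/4$ each, let $a=(2,1)$ or $a=(1,2)$, and $r\sim\mathsf{Unif}[4,5]$. The dual solution is not essentially unique, but $\Reg_{Td,T}(\CE)=O(\log T)$.
\end{prop}

Here the optimal prices form the segment $\{\lambda\ge0:\lambda_1+\lambda_2=1/2\}$, which ends only because prices must be nonnegative. The re-solved price jumps between the two axes, but the acceptance threshold hardly moves. Both results are proved in Appendix~\ref{app:unique}.

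\section{Proof of the Upper Bound}\label{sec:proof}
\subsection{Regret decomposition}
Consider any non-anticipating decisions $X_k\in[0,1]$. Let $\E_k$ be expectation under the conditional law of $(z_k,X_k)$ given the history before period $k$. Put
\[
q_k=\E_k[a_kX_k],\qquad\mu_k=\E_k[r_kX_k],\qquad R_k(\lambda)=h(\lambda,z_k)-X_k(r_k-a_k^\top\lambda).
\]
The remainder $R_k(\lambda)$ is the loss from disagreeing with the price $\lambda$. It is always nonnegative, and it is at most $B$ for $\lambda\in\Lambda$. Write $\bar R_k=\E_kR_k$, $\tilde R_k=R_k-\bar R_k$ and $\tilde h_k=h(\cdot,z_k)-g$. The definitions give, for all $\lambda\ge0$,
\begin{align}
b^\top\lambda+\sum_kh(\lambda,z_k)-\sum_kr_kX_k&=\lambda^\top b_0+\sum_kR_k(\lambda),\label{eq:decomp}\\
\bar R_k(\lambda)&=g(\lambda)+\lambda^\top q_k-\mu_k,\label{eq:Rbar}\\
\lambda^\top(q_k-a_kX_k)&=\tilde h_k(\lambda)-\tilde R_k(\lambda)-(r_kX_k-\mu_k).\label{eq:split}
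\end{align}

\begin{lemma}\label{lem:step}
Under \CE, $q_k\le d_k$ and $V(d_k)-mB/k\le\mu_k\le V(d_k)$. For $k\ge2$,
\begin{equation}\label{eq:dyn}
d_{k-1}-d_k=\frac{d_k-a_kX_k}{k-1}\ge\frac{q_k-a_kX_k}{k-1}.
\end{equation}
\end{lemma}
\begin{proof}
Only the lower bound on $\mu_k$ needs an argument. Let $L_i=\max\{t:t\be_i\in\Lambda\}$. Assumption~\ref{as:bounded}(ii), applied to large multiples of $\be_i$, shows that $r\le L_ia_i$ on $\cS$ whenever $a_i>0$. Resource $i$ can block a request only if $b_{k,i}<\max_\cS a_i$, and then $L_ib_{k,i}\le B$. The expected reward it blocks is at most $L_i\E_k[a_{k,i}x_k(z_k)]\le L_ib_{k,i}/k\le B/k$. Sum over $i$.
\end{proof}

\subsection{Concentration analysis}
\begin{lemma}\label{lem:layers}
For any non-anticipating decisions, deterministic weights $w_k\in[0,w]$, $\eta\in(0,1]$ and either choice of sign,
\[
\E\sup_{\lambda\in\Lambda}\sum_kw_k\big[\pm\tilde R_k(\lambda)-\eta\bar R_k(\lambda)\big]\le CwmB\eta^{-3/2}.
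\]
\end{lemma}
\begin{proof}
Take $w=1$ and $\delta=\eta/5$. Each $R_k$ is $1$-Lipschitz in the seminorm $\|v\|=\max_\cS|a^\top v|$, and $\Lambda$ lies in a ball of radius $B$. By the volume bound, for $u\in(0,B]$ the set $\Lambda$ has a $\delta u$-net $\mathcal N_u\subset\Lambda$ with at most $(6B/(\delta u))^m$ points. We can use the same net throughout each dyadic range of $u$.

For $\lambda'\in\mathcal N_u$ put $I_k=\II\{R_k(\lambda')>u\}$ and $\bar I_k=\E_kI_k$. For $|s|\le1$ we have $\E_ke^{sI_k}\le\exp((s+s^2)\bar I_k)$. With $s=\pm\delta w_k$, this shows that
\[
\exp\Big(\delta\sum_kw_k\big[\pm(I_k-\bar I_k)-\delta\bar I_k\big]\Big)
\]
has mean at most $1$. Let $Z_u^\pm$ be the maximum of the inner sum over $\lambda'\in\mathcal N_u$. Jensen's inequality gives $\E Z^\pm_u\le\delta^{-1}\log|\mathcal N_u|$. Hence $Z^\pm=\int_0^BZ_u^\pm\,du$ satisfies
\[
\E Z^\pm\le\frac m\delta\int_0^B\log\frac{6B}{\delta u}\,du=\frac{mB}\delta\log\frac{6e}\delta\le CmB\eta^{-3/2}.
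\]
Now fix $\lambda\in\Lambda$, and for each $u$ take a nearest $\lambda'\in\mathcal N_u$. Then
\[
\II\{R_k(\lambda)>(1+\delta)u\}\le I_k\le\II\{R_k(\lambda)>(1-\delta)u\}.
\]
So $\int_0^BI_k\,du$ lies between $R_k(\lambda)/(1+\delta)$ and $R_k(\lambda)/(1-\delta)$, and the same holds with bars. Writing $S=\sum_kw_kR_k(\lambda)$ and $\bar S=\sum_kw_k\bar R_k(\lambda)$, we obtain
\[
\frac{(1-\delta)^2}{1+\delta}\bar S-(1-\delta)Z^-\le S\le\frac{(1+\delta)^2}{1-\delta}\bar S+(1+\delta)Z^+.
\]
The two coefficients of $\bar S$ lie in $[1-\eta,1+\eta]$, and $Z^\pm$ do not depend on $\lambda$.
\end{proof}

\begin{lemma}\label{lem:offset}
Let $k$ range over at most $N$ periods, with deterministic weights $w_k\in[0,1/N]$. For all $d\ge0$ and $\eta,\eps>0$,
\[
\E\sup_{\lambda\in\Lambda}\Big[-\sum_kw_k\tilde h_k(\lambda)-\eta\Delta_d(\lambda)\Big]\le\eta\eps+\frac{m\kappa_d(\eps)}{\eta N}+\frac{CmB}{N\min(\eta,1)^{3/2}}.
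\]
\end{lemma}
\begin{proof}
Let $x^*$ and $\lambda^*\in\Lambda$ be primal and dual optimal at $d$. Define $R_k$ from the static decisions $X_k=x^*(z_k)$. By \eqref{eq:Rbar}, $\bar R_k\le\Delta_d$, and in particular $R_k(\lambda^*)=0$ almost surely. With $v=\lambda-\lambda^*$,
\begin{equation}\label{eq:linear}
h(\lambda,z_k)-h(\lambda^*,z_k)=R_k(\lambda)-v^\top a_kx^*(z_k).
\end{equation}
Let $\Sigma=\Cov(a\,x^*(z))$. Since $R_k^2\le BR_k$, identity \eqref{eq:linear} gives
\[
v^\top\Sigma v\le2\sigma^2(\lambda,\lambda^*)+2B\Delta_d(\lambda)\le2(\kappa_d(\eps)+B)(\Delta_d(\lambda)+\eps).
\]
The vector $Y=\sum_kw_k(a_kx^*(z_k)-\E[ax^*])$ lies in the range of $\Sigma$ almost surely. With $\Sigma^+$ the pseudoinverse, $Q=Y^\top\Sigma^+Y$ has mean at most $m\sum_kw_k^2\le m/N$. Therefore
\[
v^\top Y\le\sqrt{Q\,v^\top\Sigma v}\le\frac\eta2(\Delta_d(\lambda)+\eps)+\frac{\kappa_d(\eps)+B}\eta\,Q.
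\]
By \eqref{eq:linear}, $-\sum_kw_k\tilde h_k(\lambda)=-\sum_kw_k\tilde h_k(\lambda^*)+v^\top Y-\sum_kw_k\tilde R_k(\lambda)$. The first term has mean zero and does not depend on $\lambda$. For the last, apply Lemma~\ref{lem:layers} with parameter $\min(\eta,1)/2$, and use $\sum_kw_k\bar R_k\le\Delta_d$.
\end{proof}

Taking $N=T$, $w_k=1/T$ and $\eta=1$ gives a bound that we will need later:
\begin{equation}\label{eq:gap}
G_T(d)\le Cm\big(B+\Psi_d(T/m)\big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:upper}}
Let $\psi_n=V(d)-\E V(d_n)$. By Lemma~\ref{lem:step},
\begin{equation}\label{eq:sum}
\sum_{n=1}^T\psi_n\le\Regf_{b,T}(\CE)\le\sum_{n=1}^T\Big(\psi_n+\frac{mB}n\Big).
\end{equation}
It suffices to show that, for all $n$ and $\eps>0$,
\begin{equation}\label{eq:psi}
\psi_n\le CD_n,\qquad D_n:=\eps+\frac mn\big(\kappa_d(\eps)+B\big),
\end{equation}
because the infimum of $D_n$ over $\eps$ is $\frac mn(B+\Psi_d(n/m))$.

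\emph{Time weights.} Fix $\eps$ and $n<T$. For $j\ge0$ let
\[
N_j=2^jn,\qquad\mathcal I_j=\{k\le T:N_j<k\le2N_j\},\qquad\eta_j=2^{-j/2}/8.
\]
Note that $\sum_j\eta_j<1/2$. Put $\theta_n=1$ and, successively for $k=n+1,\dots,T$, with $k\in\mathcal I_j$,
\[
w_k=\frac{\theta_{k-1}}{k-1},\qquad p_k=\eta_jw_k,\qquad\theta_k=\theta_{k-1}-p_k.
\]
Then $0<\theta_k\le1$, and $w_k\le1/N_j$ on $\mathcal I_j$. Hence $\sum_kp_k\le\sum_j\eta_j<1/2$ and $\theta_T=1-\sum_kp_k>\sum_j\eta_j$.

\emph{The dual objective along the path.} Summation by parts gives
\[
f_{d_n}=\theta_Tf_d+\sum_{k>n}p_kf_{d_k}+\sum_{k>n}\theta_{k-1}(f_{d_{k-1}}-f_{d_k}).
\]
By \eqref{eq:Rbar} and $q_k\le d_k$, we have $f_{d_k}\ge\mu_k+\bar R_k$ on $\Lambda$. By \eqref{eq:dyn} and \eqref{eq:split},
\[
(k-1)(f_{d_{k-1}}-f_{d_k})\ge\tilde h_k-\tilde R_k-(r_kX_k-\mu_k).
\]
Also $f_d=V(d)+\Delta_d$. So for every $\lambda\in\Lambda$,
\begin{align*}
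f_{d_n}(\lambda)\ge{}&\theta_TV(d)+\sum_{k>n}p_k\mu_k-\sum_{k>n}w_k(r_kX_k-\mu_k)\\
&-\sum_j\Big[-\sum_{k\in\mathcal I_j}w_k\tilde h_k(\lambda)-\eta_j\Delta_d(\lambda)\Big]-\sum_j\sum_{k\in\mathcal I_j}w_k\big[\tilde R_k(\lambda)-\eta_j\bar R_k(\lambda)\big].
\end{align*}

\emph{Conclusion.} Minimize over $\Lambda$ and take expectations. The left side becomes $\E V(d_n)$, and the last sum in the first line has mean zero. By Lemmas~\ref{lem:offset} and~\ref{lem:layers}, the two terms for block $j$ cost at most
\[
\eta_j\eps+\frac{m\kappa_d(\eps)}{\eta_jN_j}+\frac{CmB}{\eta_j^{3/2}N_j}\le C2^{-j/4}D_n.
\]
Using $\mu_k\ge V(d_k)-mB/k$ and $\theta_T+\sum_kp_k=1$, we get
\[
\psi_n\le\sum_{k>n}p_k\psi_k+C_1D_n
\]
for an absolute constant $C_1$. Now $\psi_T=0$, $\sum_kp_k<1/2$, and $D_k\le D_n$ for $k>n$. Downward induction on $n$ gives $\psi_n\le2C_1D_n$, which is \eqref{eq:psi}.\qed

\section{Concluding Remarks}\label{sec:conclusion}
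On the classes of \citet{CW25}, dropping non-degeneracy costs nothing in the order of the regret. More generally, \CE\ has the optimal worst-inventory regret exponent for every distribution with $\gamma_F<1/2$.

Two cases are not fully settled. When $\Psi$ is unbounded but grows irregularly or more slowly than every power, we determine the exponent but not the exact order at each horizon. When $\gamma_F=1/2$, we determine the worst-inventory fluid regret up to a factor $O(\log T)$, but Proposition~\ref{prop:counter} shows that hindsight and fluid regret can be far apart. We do not know whether, for every distribution, the exponent of $\cR^{\CE}_T$ is either optimal or equal to $1/2$.

\appendix

\section{Proof of Theorem~\ref{thm:classes}}\label{app:classes}
Fix $\lambda,\lambda'\in\Lambda$. Put $v=\lambda'-\lambda$, $w=|a^\top v|\le B$ and $y=a^\top(\lambda+\lambda')/2\ge w/2$. Let $p(z)$ be the fraction of the segment $[\lambda,\lambda']$ on which $r$ exceeds the price of $a$. Then
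\begin{equation}\label{eq:tent}
h(\lambda,z)-h(\lambda',z)=p\,a^\top v,\qquad J(\lambda,\lambda')=\E j,\quad\text{where }j=w\min(p,1-p)=\big(w/2-|r-y|\big)^+.
\end{equation}
Let $\alpha=2/(2+\beta)$. We use two observations, conditionally on $a$.
\begin{enumerate}[label=(\alph*)]
\item If $\delta\le w/4$ and the support of $r$ contains $[y,y+\delta]$ or $[y-\delta,y]$, then $\E[j\mid a]\ge c_\beta\delta^{1+\beta}w/4$. For $\delta=w/4$ this gives $w^2\le16(\E[j\mid a]/c_\beta)^\alpha$.
\item If $r\le y+w/4$ almost surely, then $wp\le3j$, and so $(wp)^2\le3Bj$.
\end{enumerate}
Suppose that, for every $a$, the lower endpoint of the conditional support is at most $y$. This always holds under Assumption~\ref{as:first}. For each $a$, either (a) applies with $\delta=w/4$ or (b) applies. By Jensen's inequality,
\begin{equation}\label{eq:bernstein}
\sigma^2\le\E(wp)^2\le16(J/c_\beta)^\alpha+3BJ.
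\end{equation}
Since $J^\alpha\le(J+\eps)\eps^{\alpha-1}$, Assumption~\ref{as:first} gives $\kappa(\eps)\le16c_\beta^{-\alpha}\eps^{\alpha-1}+3B$. The choice $\eps=c_\beta^{-1/(1+\beta)}s^{\gamma-1}$ yields the stated bound on $\Psi$. The regret bounds follow from Theorem~\ref{thm:upper}, using $\sum_{n\le T}n^{\gamma-1}\le T^\gamma/\gamma$ when $\gamma>0$.

Under Assumption~\ref{as:second}, consider the continuous function $y-(l(a)+u(a))/2$ on the convex support of $a$. There are three cases.
\begin{itemize}
\item It is positive everywhere. Then \eqref{eq:bernstein} holds.
\item It vanishes at some $a_1$. Then $[y,y+w_0/4]\subset[l(a),u(a)]$ for all $a$ in the support within a distance of $a_1$ that depends only on $F$. For these $a$, apply (a) with $\delta=\min(w,w_0)/4\ge ww_0/(4B)$.
\item It is negative everywhere. Then $[y-w/4,y]\subset[0,u(a)]=[l(a),u(a)]$ for all $a$ in the support near $a_o$. For these $a$, apply (a) with $\delta=w/4$.
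\end{itemize}
In the last two cases, $\E[j\mid a]=\Omega(|a^\top v|^{2+\beta})$ on the part of the support within a fixed distance of one of its points. This set contains a Euclidean ball of fixed radius: shrink an interior ball of the convex support toward that point. The density is bounded below on this ball, so $J=\Omega(|v|^{2+\beta})$. Since $\sigma=O(|v|)$, we have $\sigma^2=O(J^\alpha+J)$ in all cases, uniformly in $\lambda,\lambda'$. The proof concludes as before.\qed

\section{Proofs of the Lower Bounds}\label{app:lower}
\begin{lemma}\label{lem:two}
Let $(S,S')$ be a sum of $T$ i.i.d.\ integrable pairs. Suppose that the difference within a pair has variance $\sigma^2\ge4B^2/T$ and lies within $2B$ of its mean. Then $\E\min(S,S')\le\frac12\E(S+S')-\sigma\sqrt T/8$.
\end{lemma}
\begin{proof}
Let $U=S-S'-\E(S-S')$. Then $\E U^2=T\sigma^2$ and $\E U^4\le3T^2\sigma^4+4B^2T\sigma^2\le4T^2\sigma^4$. H\"older's inequality gives $\E|U|\ge(\E U^2)^{3/2}(\E U^4)^{-1/2}\ge\sigma\sqrt T/2$. Finally, $\E|S-S'|\ge\E|U|/2$ and $2\min(S,S')=S+S'-|S-S'|$.
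\end{proof}
Apply the lemma to the hindsight dual objective at two prices in $\Lambda$. If $\sigma(\lambda,\lambda')\sqrt T\ge2B$, we get
\begin{equation}\label{eq:twopoint}
G_T(d)\ge\frac{\sqrt T}8\sigma(\lambda,\lambda')-\frac T2\big(\Delta_d(\lambda)+\Delta_d(\lambda')\big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lower}}
\emph{Part (i).} We may assume $\sigma\not\equiv0$. The function $\kappa$ is positive, continuous and nonincreasing, so there is $\eps$ with $\kappa:=\kappa(\eps)=T\eps$. Then $\Psi(T)\le2\kappa$. If $\kappa\le264B$, the claim follows from $G_T\ge0$. Otherwise take a pair $\lambda,\lambda'$ with $\sigma^2=\kappa(J+\eps)$, and let $\tau=\sqrt{1+J/\eps}$. Then
\[
\sigma\sqrt T=\kappa\tau,\qquad TJ\le\kappa\tau^2,\qquad3BJ\le\sigma^2/4.
\]
Cut the middle half of $[\lambda,\lambda']$ into $N=\lceil32\tau\rceil\le33\tau$ equal pieces. Use the notation of \eqref{eq:tent}, with a subscript $i$ for the $i$th piece.

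For a given request, at most one $j_i$ is nonzero. If one is, then $j_i\le w/(4N)$ and $j\ge w/4$. Thus $\sum_ij_i\le j/N$, and some piece has $J_i\le J/N^2$. Next, $p<1/4$ forces $p_i=0$, and $p>3/4$ forces $p_i=1$. So $|p_i-p|\le3\min(p,1-p)$ always, and $\E[w^2(p_i-p)^2]\le3BJ$. The triangle inequality for standard deviations gives
\[
2N\sigma_i\ge\sigma-\sqrt{3BJ}\ge\sigma/2,\qquad\text{so that}\qquad\sigma_i\sqrt T\ge\frac{\kappa\tau}{4N}\ge2B.
\]
Let $\lambda^\circ$ be the midpoint of this piece and put $d=\E[a\,\II\{r>a^\top\lambda^\circ\}]$. Then $-d$ is a subgradient of $g$ at $\lambda^\circ$, so $\lambda^\circ$ minimizes $f_d$. The values of $\Delta_d$ at the two ends of the piece therefore sum to $J_i$. By \eqref{eq:twopoint},
\[
G_T(d)\ge\frac{\kappa\tau}{32N}-\frac{\kappa\tau^2}{2N^2}\ge\frac\kappa{33\cdot64}.
\]

\emph{Part (ii).} Let $\hat\lambda$ be the hindsight dual minimizer in $\Lambda$ of least Euclidean norm. It is a symmetric function of the requests. Call the first $\lfloor T/2\rfloor$ periods early and the other $N=\lceil T/2\rceil$ periods late. Let $\mathcal G$ be the history of the early periods, and put
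\[
\bar\lambda=\E[\hat\lambda\mid\mathcal G],\qquad\iota=\E\big[g(\hat\lambda)-g(\bar\lambda)\big].
\]
We show that the regret controls $\iota$, and that $\iota$ controls $G_T(d)$.

For early $k$, the function $\bar R_k$ is $\mathcal G$-measurable and nonnegative. By \eqref{eq:Rbar}, it differs from $g$ by an affine function. Hence $\E\bar R_k(\hat\lambda)=\E\bar R_k(\bar\lambda)+\iota\ge\iota$. Evaluate \eqref{eq:decomp} at $\hat\lambda$ and apply Lemma~\ref{lem:layers} with $\eta=1/2$:
\begin{equation}\label{eq:jensen}
\Reg_{b,T}(\pi)\ge\E\sum_{k\text{ early}}R_k(\hat\lambda)\ge\frac T6\iota-CmB.
\end{equation}
On the other hand, $H\ge TV(d)+\sum_k\tilde h_k(\hat\lambda)$, and by symmetry the terms $\tilde h_k(\hat\lambda)$ all have the same mean. So
\[
\frac{G_T(d)}T\le-\E\frac1N\sum_{k\text{ late}}\tilde h_k(\hat\lambda).
\]
Let $d'=\int a\,\II\{r>a^\top\bar\lambda\}\,dF$. This vector is $\mathcal G$-measurable and $\bar\lambda$ minimizes $f_{d'}$, so $\E\Delta_{d'}(\hat\lambda)=\iota$. The late requests are independent of $\mathcal G$. Apply Lemma~\ref{lem:offset} conditionally on $\mathcal G$, at $d'$ and with $\eta=K$. Since $\kappa_{d'}\le\kappa$,
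\[
G_T(d)\le KT\iota+KT\eps+\frac{2m\kappa(\eps)}K+CmB.
\]
Optimizing over $\eps$ gives $G_T(d)\le KT\iota+\frac{2m}K\Psi(K^2T/m)+CmB$. Combine this with \eqref{eq:jensen}.\qed

\subsection{Proof of Theorem~\ref{thm:optimal}}
Logarithmic lower bounds need a separate lemma. It measures the cost of steering a noisy total toward a target.

\begin{lemma}\label{lem:track}
Fix positive constants $A,L,\nu,\alpha$ and a target $y^*\in[0,A]$. Let $Y_T,\dots,Y_1\in[0,A]$ be adapted. Suppose that $Y_k$ has conditional mean $y^*+\xi_k$ and conditional variance $\nu_k\ge\nu-L|\xi_k|$. Put $u_n=\sum_{k>n}(Y_k-y^*)$. Then
\[
\cE:=\sum_k\E\xi_k^2+2\alpha\E|u_0|\ge\frac\nu2\log T-C',
\]
where $C'$ depends only on $A,L,\nu,\alpha$.
\end{lemma}
\begin{proof}
Let $\phi_n(u)=\max_{|p|\le\alpha}(2pu-np^2)$. This function is convex and nonnegative, and $\phi_0(u)=2\alpha|u|$. For $n\ge1$ it equals $u^2/n$ on $|u|\le\alpha n$. Since $2p\xi+\xi^2\ge-p^2$, we have $\phi_{n-1}(u+\xi)+\xi^2\ge\phi_n(u)$.

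Take $n_0\ge2$ such that $\alpha n/2+A\le\alpha(n-1)$ for $n\ge n_0$. Use Jensen's inequality in general, and the exact quadratic formula when $n\ge n_0$ and $|u_n|\le\alpha n/2$. This gives
\[
\E_n\phi_{n-1}(u_{n-1})+\xi_n^2\ge\phi_n(u_n)+\frac{\nu_n}n\,\II\{n\ge n_0,\ |u_n|\le\alpha n/2\}.
\]
Summing over the last $n$ periods gives $\E\phi_n(u_n)\le\cE$, so $\PP(|u_n|>\alpha n/2)\le4\cE/(\alpha^2n)$. Summing over all periods and using the Cauchy--Schwarz inequality then gives
\[
\cE\ge\sum_{n=n_0}^T\frac1n\Big(\nu-\frac{4\nu\cE}{\alpha^2n}-L\,\E|\xi_n|\Big)\ge\nu\log\frac T{n_0}-\frac{8\nu\cE}{\alpha^2n_0}-L\sqrt{\frac{2\cE}{n_0}}.
\]
For a large constant $n_0$, the two subtracted terms add up to at most $\cE+1$.
\end{proof}

For any policy and any fluid optimal price $\lambda^*$, taking expectations in \eqref{eq:decomp} gives
\begin{equation}\label{eq:fluidid}
\Regf_{b,T}(\pi)=\E[b_0^\top\lambda^*]+\sum_k\E\bar R_k(\lambda^*).
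\end{equation}

\emph{Part (i).} Theorem~\ref{thm:upper} gives the upper bound. For the lower bound, consider the monotone function $t\mapsto\E[a_i\II\{r>ta_i\}]$. By hypothesis, it lies strictly between $0$ and $\E a_i$ on some open interval. Choose $t>0$ in this interval at which it is differentiable, and call its value $y^*$. Differentiability and boundedness give, after integration,
\[
g((t+\delta)\be_i)\le g(t\be_i)-y^*\delta+O(\delta^2)\qquad\text{for all }\delta\ge-t.
\]
Let the $i$th coordinate of $d$ be $y^*$, and let every other coordinate $j$ be $\max_\cS a_j$. Then $\lambda^*=t\be_i$ is fluid optimal.

Given a policy, put $Y_k=a_{k,i}X_k$ and $\xi_k=q_{k,i}-y^*$. By \eqref{eq:Rbar},
\[
0\le\bar R_k((t+\delta)\be_i)\le\bar R_k(\lambda^*)+\delta\xi_k+O(\delta^2).
\]
Taking $\delta$ to be a small fixed negative multiple of $\xi_k$ shows that $\bar R_k(\lambda^*)=\Omega(\xi_k^2)$. Also $b_0^\top\lambda^*=t|u_0|$.

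Let $A=\max_\cS a_i$. The conditional probability that $Y_k=0$ is at least $(\E a_i-q_{k,i})/A$. By the Cauchy--Schwarz inequality, the conditional variance of $Y_k$ is at least $q_{k,i}^2(\E a_i-q_{k,i})/A$. This is a Lipschitz function of $q_{k,i}\in[0,A]$ and is positive at $y^*$. So Lemma~\ref{lem:track} and \eqref{eq:fluidid} give fluid regret $\Omega(\log T)$, uniformly over policies. By \eqref{eq:gap}, $G_T(d)=O(1)$, and the hindsight regret is $\Omega(\log T)$ too.

\emph{Parts (ii) and (iii).} Fix $0<\gamma_1\le\gamma_2<1/2$ and $C_0\ge1$. Call $T$ good if, for integers $n\ge1$,
\[
\Psi(n)\le C_0(n/T)^{\gamma_1}\Psi(T)\quad(n\le T),\qquad\Psi(n)\le C_0(n/T)^{\gamma_2}\Psi(T)\quad(n\ge T).
\]
For good $T$, Theorem~\ref{thm:upper} gives $\cR^{\CE}_T=O(\Psi(T)+\log T)$. For integer $K$, Theorem~\ref{thm:lower} gives
\[
\cR^*_T\ge\big(c/K-CC_0mK^{2\gamma_2-2}\big)\Psi(T)-CmB.
\]
The coefficient is positive for a large fixed $K$. So both regrets are $\Theta(\Psi(T))$ along any sequence of good horizons on which $\Psi(T)=\Omega(T^{\gamma_1})$. In (ii), all large $T$ qualify, with $\gamma_1=\gamma_2=\gamma$ and a suitable $C_0$.

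For (iii), Theorem~\ref{thm:upper} gives
\begin{equation}\label{eq:crude}
\cR^*_T\le\cR^{\CE}_T\le\sup_b\Regf_{b,T}(\CE)\le Cm(B+\Psi(T))\log(eT).
\end{equation}
So both exponents are at most $\gamma_F$, which settles the case $\gamma_F=0$. Otherwise take $0<\gamma_1<\gamma_F<\gamma_2<1/2$, and use the classical construction of P\'olya peaks. There are arbitrarily large $T_0$ at which $\Psi(n)/n^{\gamma_1}$ exceeds $1$ and all its earlier values. Let $T$ maximize $\Psi(n)/n^{\gamma_2}$ over $n\ge T_0$; the maximum exists because this ratio tends to zero. Then $\Psi(n)\le(n/T)^{\gamma_2}\Psi(T)$ for $n\ge T_0$, and $\Psi(n)\le(n/T_0)^{\gamma_1}\Psi(T_0)$ for $n\le T_0$. Hence $T$ is good with $C_0=1$, and $\Psi(T)\ge T^{\gamma_1}$. This gives the required sequence of horizons. Letting $\gamma_1\uparrow\gamma_F$ identifies both exponents.

\emph{Part (iv).} Every policy has fluid regret at least $G_T(d)$. Combine Theorem~\ref{thm:lower}(i) with \eqref{eq:crude}, which holds for every $F$.\qed

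\subsection{Proof of Proposition~\ref{prop:dimension}}
Among intervals of length $\ell$ in $[0,1]$, the one centered at $1/2$ has the least mass, namely $\ell^{1+\beta}$. So Assumption~\ref{as:first} holds as stated. Let $P=\mathrm{Id}+\one\one^\top$, and change variables to the thresholds $t=P\lambda$. Since $b=\frac T{2m}P\one$, the hindsight dual objective is
\[
\sum_{i=1}^mS_i(t_i),\qquad S_i(t)=\sum_k\Big[\frac t{2m}+\II\{I_k=i\}(r_k-t)^+\Big].
\]
Each $\E S_i$ is minimized at $1/2$. This corresponds to $\lambda^*=\one/(2m+2)$.

\emph{The case $\beta>0$.} We have $P^{-1}=\mathrm{Id}-\one\one^\top/(m+1)$. So for $\delta\le1/(4m+4)$, every choice $t_i=1/2\pm\delta$ gives a nonnegative $\lambda$. Also
\[
\E S_i(1/2\pm\delta)-\E S_i(1/2)\le2^\beta(T/m)\delta^{2+\beta}.
\]
Up to a sign and a constant, the termwise difference of $S_i(1/2-\delta)$ and $S_i(1/2+\delta)$ equals $2\delta$ with probability at least $1/(4m)$, and $0$ with probability at least $1/4$. Its variance is therefore at least $\delta^2/(4m)$. If $T\delta^2\ge64m$, Lemma~\ref{lem:two} applied to each coordinate gives
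\[
G_T(d)\ge m\Big[\frac\delta{16}\sqrt{T/m}-2^\beta(T/m)\delta^{2+\beta}\Big].
\]
Take $\delta^{1+\beta}=2^{-5-\beta}\sqrt{m/T}$. For large $T$ both conditions on $\delta$ hold, and $G_T(d)\ge c(\beta)m(T/m)^\gamma$. Since $\Psi(s)\le6+17s^\gamma$, Theorem~\ref{thm:lower}(ii) with a large $K=K(\beta)$ proves the claim.

\emph{The case $\beta=0$.} Let $Y_{k,i}=X_k\II\{I_k=i\}$ have conditional mean $1/(2m)+\xi_{k,i}$. Its conditional variance is at least $1/(4m)-|\xi_{k,i}|$. A request of type $i$ is accepted with probability $1/2+m\xi_{k,i}$. For uniform rewards, this loses at least $(m\xi_{k,i})^2/2$ against the threshold $1/2$. Thus $\bar R_k(\lambda^*)\ge\frac m2\sum_i\xi_{k,i}^2$.

Put $u_{0,i}=\sum_k(Y_{k,i}-1/(2m))$. Then $b_0=-Pu_0$, so $\|u_0\|_1\le2\|b_0\|_1=4(m+1)b_0^\top\lambda^*$. By \eqref{eq:fluidid} and Lemma~\ref{lem:track}, with $\nu=1/(4m)$ and $\alpha=1/(4m(m+1))$,
\[
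\Regf_{b,T}(\pi)\ge\frac m2\sum_i\Big[\sum_k\E\xi_{k,i}^2+2\alpha\E|u_{0,i}|\Big]\ge\frac m{16}\log T-O(1).
\]
Finally, $G_T(d)\le Cm$ by \eqref{eq:gap}.\qed

\section{Proofs in Section~\ref{sec:unique}}\label{app:unique}
Under \CE, let $M_n=\sum_{k>n}(q_k-a_kX_k)/(k-1)$. This is a martingale as $n$ decreases, with increments $O(1/k)$. Hence $\E|M_n|^2=O(1/n)$. For fixed $\rho>0$, the maximal Azuma inequality gives
\begin{equation}\label{eq:azuma}
\PP\Big(\max_{k\ge n}|M_k|\ge\rho\Big)=O\big(e^{-\Omega(n)}\big).
\end{equation}
By \eqref{eq:dyn}, $d_n\ge d+M_n$.

\subsection{Proof of Theorem~\ref{thm:unique}}
\emph{Part (i).} Suppose the dual solution is essentially unique. As $\eps\downarrow0$, the continuous functions $\eps\sigma^2(\lambda,\lambda')/(\Delta_d(\lambda)+\Delta_d(\lambda')+\eps)$ decrease pointwise to zero on $\Lambda\times\Lambda$. By Dini's theorem, $\eps\kappa_d(\eps)\to0$. Taking $\eps=\delta/\sqrt s$ with $\delta$ arbitrarily small shows that $\Psi_d(s)=o(\sqrt s)$. Theorem~\ref{thm:upper} then gives $o(\sqrt T)$ fluid regret. Conversely, if two optimal prices have $\sigma>0$, then \eqref{eq:twopoint} gives $G_T(d)\ge\sigma\sqrt T/8$ for large $T$.

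\emph{Part (ii).} Extend $V$ to $\RR^m$ by $V(d')=\min_\Lambda f_{d'}$. This function is concave and Lipschitz, and Danskin's formula gives
\begin{equation}\label{eq:danskin}
V(d+u)=V(d)+\min_{\lambda\in\Lambda^*}\lambda^\top u+o(|u|).
\end{equation}
Since prices are positive, $\E[ax^*]=d$. By complementary slackness, $h(\lambda,z)=x^*(z)(r-a^\top\lambda)$ on $\Lambda^*$ almost surely. Thus $\sigma^2(\lambda,\lambda')=\Var((\lambda-\lambda')^\top Z)$ on $\Lambda^*\times\Lambda^*$, which proves the criterion for $W=0$.

\emph{The benchmark gap.} Let $Y=\sum_k(a_kx^*(z_k)-d)$, and let $R_k^*$ be the remainder for the static decisions $x^*(z_k)$. It has mean $\Delta_d$ and vanishes on $\Lambda^*$. By \eqref{eq:decomp}, $G_T(d)=\E\max_\Lambda[\lambda^\top Y-\sum_kR_k^*(\lambda)]$. Lemma~\ref{lem:layers} with $\eta=1/2$ therefore gives
\[
\E\max_{\lambda\in\Lambda^*}\lambda^\top Y\le G_T(d)\le\frac T2\,\E\big[V(d)-V(d-2Y/T)\big]+CmB.
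\]
The vector $Y/\sqrt T$ is bounded in $L^2$ and converges in law to $Z$. By \eqref{eq:danskin}, both bounds are $(W+o(1))\sqrt T$.

\emph{The fluid regret.} By compactness, every $d'$ in a small neighborhood of $d$ satisfies $d'\ge d/2$ and has a strictly positive optimal price. If $d_k$ lies in this neighborhood and $k$ exceeds a constant, no request is blocked and $q_k=d_k$. By \eqref{eq:dyn} and \eqref{eq:azuma}, $d_n=d+M_n$ outside an event of probability $O(e^{-\Omega(n)})$. As $V$ is bounded on the orthant, $|\psi_n|=O(n^{-1/2})$.

For $\lambda\in\Lambda^*$ we have $\bar R_k(\lambda)\le\min\{B,\Delta_{d_k}(\lambda)+mB/k\}$ and $\Delta_{d_k}(\lambda)=O(|d_k-d|)$. Hence
\begin{equation}\label{eq:small}
\E\tilde R_k(\lambda)^2\le B\,\E\bar R_k(\lambda)=O(k^{-1/2}).
\end{equation}
Fix $s\in(0,1)$ and $\lambda^*\in\Lambda^*$, and let $n=\lceil sT\rceil$. For $\lambda\in\Lambda^*$, identity \eqref{eq:split} gives
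\[
(\lambda-\lambda^*)^\top M_n=(\lambda-\lambda^*)^\top\sum_{k>n}\frac{d-a_kx^*(z_k)}{k-1}-\sum_{k>n}\frac{\tilde R_k(\lambda)-\tilde R_k(\lambda^*)}{k-1}.
\]
By \eqref{eq:small}, the last sum is $o(T^{-1/2})$ in $L^2$. Also $T\sum_{k>n}(k-1)^{-2}\to1/s-1$. By the central limit theorem, the projection of $\sqrt TM_n$ on the span of $\Lambda^*-\lambda^*$ converges in law to that of $\sqrt{1/s-1}\,Z$. Since $\sqrt TM_n$ is centered and bounded in $L^2$, \eqref{eq:danskin} yields $\sqrt T\psi_n\to\sqrt{1/s-1}\,W$. By \eqref{eq:sum} and dominated convergence,
\[
\frac{\Regf_{Td,T}(\CE)}{\sqrt T}\to W\int_0^1\sqrt{1/s-1}\,ds=\frac\pi2W.
\]
Subtracting $G_T(d)/\sqrt T$ completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:counter}}
Call the requests with $a=(1,1)$ light and the others heavy. Heavy requests use $3/4$ of each resource per period on average. The gradient of $f_d$ vanishes at $\be_1/2$ and $\be_2/2$, and $\sigma^2(\be_1/2,\be_2/2)=1/8$. So the dual solution is not essentially unique.

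Let $T\ge3$. Put $y_k=\min_id_{k,i}$, attained at $i=i_k$. Let $\tau$ be the first period (the largest $k$) with $|y_k-1|\ge1/4$ or $k=2$. For $k>\tau$, every request fits. The fluid solution then accepts all heavy requests, and the light ones with $r>p_k:=1/2-2(y_k-1)$. Indeed, this rule is feasible, exhausts resource $i_k$, and is forced by complementary slackness with the price $p_k\be_{i_k}$. Consequently, for $k>\tau$,
\[
q_{k,i_k}=y_k,\qquad R_k(\be_1/2)=R_k(\be_2/2),\qquad\bar R_k(\be_1/2)=\tfrac14(p_k-\tfrac12)^2=(y_k-1)^2.
\]
Let $M'_n=\sum_{k>n}(q_{k,i_k}-a_{k,i_k}X_k)/(k-1)$, another martingale with increments $O(1/k)$. From $y_{k-1}\le d_{k-1,i_k}$ and \eqref{eq:dyn},
\[
\min_iM_{n,i}\le y_n-1\le M'_n\qquad\text{for }n\ge\tau.
\]
Hence $\E[(y_n-1)^2\II\{n>\tau\}]=O(1/n)$. The bound \eqref{eq:azuma} also holds for $M'$, so $\PP(\tau\ge n)=O(e^{-\Omega(n)})$ and $\E\tau=O(1)$.

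Finally, evaluate \eqref{eq:decomp} at $\lambda=\be_{i_\tau}/2$. The leftover of that resource is at most $\min_ib_{\tau,i}\le\min_ib_{\tau+1,i}\le\frac54(\tau+1)$, and each remainder is at most $5$. By weak duality,
\[
H-\sum_kr_kX_k\le\tfrac58(\tau+1)+5\tau+\sum_{k>\tau}R_k(\be_1/2).
\]
The event $\{k>\tau\}$ is determined before $z_k$ is revealed. Taking expectations gives $\Reg_{Td,T}(\CE)=O(\log T)$.\qed

\end{document}
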